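\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\XX}{\mathbb X}
\newcommand{\OO}{\mathbb O}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\HHH}{\mathit{HHH}^{\mathrm{red}}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\tH}{\widetilde H}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\mA}{\mathsf A}
\newcommand{\mD}{\mathsf D}
\newcommand{\mS}{\mathsf S}
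\newcommand{\mZ}{\mathsf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\bA}{\overline{\mathcal A}}
\newcommand{\cI}{\mathcal I}
\newcommand{\hdeg}{\operatorname{hdeg}}
\newcommand{\qdeg}{\operatorname{qdeg}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\wri}{\operatorname{wr}}

\newcommand{\blockpic}[4]{%
\begin{tikzpicture}[scale=.5,mk/.style={fill=white,inner sep=.5pt,font=\scriptsize}]
\draw (0,1)--(#1,1) (0,2)--(#2,2);
\draw[white,line width=4pt] (#1,1)--(#1,#3) (#2,2)--(#2,#4);
\draw (#1,1)--(#1,#3) (#2,2)--(#2,#4);
\draw[->] (#1,#3)--(4.3,#3); \draw[->] (#2,#4)--(4.3,#4);
\draw[densely dotted] (1.5,.5) rectangle (3.5,2.5);
\node[mk] at (0,1) {$O$}; \node[mk] at (0,2) {$O$};
\node[mk] at (#1,1) {$X$}; \node[mk] at (#2,2) {$X$};
\node[mk] at (#1,#3) {$O$}; \node[mk] at (#2,#4) {$O$};
\end{tikzpicture}}

\begin{document}

\title{A short proof of the Dunfield--Gukov--Rasmussen inequality}
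\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beliakova, Putyra, Robert and Wagner connected the reduced triply graded
homology of a knot to its knot Floer homology by two spectral sequences that
meet at the $\gl_0$ homology. We give a short combinatorial proof of their
theorem, with the same coefficients and gradings. It uses only grid diagrams
and Bott--Samelson bimodules. The Floer homology of a planar singular braid is
determined by a degree bound for positive and negative braids, one explicit
cocycle, and an Euler characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Setting $a=1$ in the HOMFLY--PT polynomial of a knot gives its Alexander
polynomial. The first polynomial is categorified by the reduced triply graded
homology $\HHH$, built from Soergel bimodules \cite{KR,Kho}. The second is
categorified by knot Floer homology $\HFK$, built from holomorphic disks
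\cite{OS04,Ras03}. Dunfield, Gukov and Rasmussen \cite{DGR} predicted that the
specialization lifts to a differential on $\HHH$ with homology $\HFK$, and
that similar differentials lead to the $\mathfrak{sl}_N$ homologies. Rasmussen
\cite{Ras15} obtained the latter in the form of spectral sequences.

The two theories come closest in the cube of resolutions that Ozsv\'ath and
Szab\'o \cite{OS09} constructed for $\HFK$, with twisted coefficients in
characteristic two. Its vertices carry quotients of polynomial rings by local
and non-local relations. Gilmore \cite{Gil15,Gil16} studied these algebras, and
Manolescu \cite{Man} studied an untwisted cube. On the algebraic side, Robert
and Wagner \cite{RW} defined the $\gl_0$ homology $H^{\gl_0}$ together with a
spectral sequence to it from $\HHH$. Beliakova, Putyra, Robert and Wagner
\cite{BPRW} supplied a second spectral sequence, from $H^{\gl_0}$ to $\HFK$,
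and so proved the conjecture in the form of a bigraded rank inequality.

Their proof lifts the cube to $\ZZ$ using coherent orientations of moduli
spaces. In one Heegaard diagram, Kauffman states show that the homology of a
vertex lies in a single degree. In another, holomorphic disks produce the
non-local relations, which must then be shown to be preserved by foams. The
proof given here uses no moduli spaces, Kauffman states, non-local relations or
foams.

\subsection{Main results}

Let $\KK$ be a field and $\FF=\KK(t)$. Let $\beta$ be a braid word on $k$
strands whose closure is a knot $K$. As in \cite{BPRW}, we grade $\HFK$ by
$(\hdeg,\qdeg)=(2A-M,-2A)$, where $M$ and $A$ are the Maslov and Alexander
gradings.

For a resolution $w$ of $\beta$, we close up its Bott--Samelson bimodule with
a twist by $t$ and divide by the elements killed by a power of
$x_1\cdots x_k$. The result is an algebra $\cA(w)$, and the quotients
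$\bA(w)=\cA(w)/(x_1)$ form a cube complex $\bA(\beta)$. The central step is the
following form of the Ozsv\'ath--Szab\'o theorem.

\begin{introtheorem}\label{thm:A}
For every field $\KK$ there is a bigraded isomorphism
$H(\bA(\beta))\cong\HFK(K;\KK)\otimes\FF$.
\end{introtheorem}

It implies the two main results of \cite{BPRW}. The complex $E(\beta)$ below
takes the place of their auxiliary complex $\mathit{qAG}$.

\begin{introtheorem}\label{thm:B}
For every field $\KK$ there is a finite complex $E(\beta)$ of finitely
generated free graded $\KK[t^{\pm1}]$-modules whose $(t\mapsto1)$ Bockstein
spectral sequence has first page $H^{\gl_0}(K;\KK)$ and stabilizes after
finitely many steps. Its differentials have bidegree $(1,0)$, and its last page
is isomorphic to $\HFK(K;\KK)$ as a bigraded space.
\end{introtheorem}

\begin{introtheorem}[DGR Conjecture]\label{thm:C}
If $\KK$ has characteristic zero, then there are bigraded spectral sequences
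from $\HHH(K;\KK)$, with the $a$-grading forgotten, to $H^{\gl_0}(K;\KK)$, and
from $H^{\gl_0}(K;\KK)$ to $\HFK(K;\KK)$. In particular,
$\dim\HHH(K;\KK)\geq\dim\HFK(K;\KK)$ in every bidegree.
\end{introtheorem}

What is new is the computation at the vertices of the cube. A singular crossing
lies in one exact triangle with a negative crossing and in another with a
positive one. Hence the homology of a planar resolution is bounded above in
degree like that of a negative braid, and below like that of a positive braid.
The two bounds leave room for a single degree. An explicit cocycle shows that
the homology has $\cA(w)$ as a subquotient, and the Euler characteristic shows
that there is nothing else.

Several ingredients are borrowed. The square of complexes at a crossing and its
grid description come from \cite[Sections 4 and 6]{OS09}; Xiao \cite{Xiao} gave
a grid version of the cube with signs. Our definition of $\cA(w)$ is suggested
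by Gilmore's description of the non-local ideal as an ideal quotient
\cite{Gil15}. The canonical generator is the transverse cycle of \cite{OST},
which is known to be non-torsion for knots over $\ZZ/2$ \cite{OSS}. For knots
the degree bound also follows from \cite{OS03}; for skein inductions on
positive braids see \cite{CH}. We pass from the bounds to a single degree by an
easy case of the acyclicity lemma \cite{PS}. The reduction to increasing words
and the differential $d_0$ are due to \cite{RW}, and the idea of applying a
Bockstein spectral sequence to a lattice is due to \cite{BPRW}.

\subsection{Outline}

Section~\ref{sec:prelim} proves a uniqueness lemma for quotients of
Bott--Samelson bimodules. Section~\ref{sec:comb} applies it to $H^{\gl_0}$ and
$\HHH$, and reproves the spectral sequence of \cite{RW}. Section~\ref{sec:hf}
contains the grid arguments, and Section~\ref{sec:main} proves the three
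theorems. Besides standard algebra, we quote Soergel's isomorphisms
\eqref{eq:soergel}, the polynomiality of the evaluation \eqref{eq:eval} that
defines $H^{\gl_0}$, and the foundations of grid homology recalled in
Section~\ref{sec:grids}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

Bidegrees are written $(\hdeg,\qdeg)$, and $q^d$ shifts $\qdeg$ by $d$. Braids
run from left to right, and their $k$ strands are numbered from the bottom. A
\emph{word} is a sequence of letters $\sigma_i$, $\sigma_i^{-1}$, $b_i$ and
$1_i$ with $1\leq i<k$. They denote a positive, negative, singular and smoothed
crossing of strands $i$ and $i+1$. A word is \emph{planar} if it contains only
letters $b_i$ and $1_i$, and \emph{nonsingular} if it contains no $b_i$. The
letters $1_i$ are ignored except when we draw grids. We write $n_\pm$ for the
numbers of letters $\sigma_i^{\pm1}$, and $\wri=n_+-n_-$.

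\subsection{Soergel bimodules}

Let $w$ be a planar word. The $\ZZ$-algebra $B_w$ has one generator of degree
$2$ for each edge of $w$. At each singular crossing, with inputs $x',x''$ and
outputs $y',y''$, it has the relations
\[
 x'+x''=y'+y'',\qquad x'x''=y'y''.
\]
The leftmost edges $x_1,\dots,x_k$ and the rightmost edges $y_1,\dots,y_k$ make
$B_w$ a bimodule over $P=\ZZ[x_1,\dots,x_k]$, free of finite rank on either
side, and $B_{ww'}=B_w\otimes_PB_{w'}$. A symmetric polynomial in the $k$ edges
that meet a vertical line does not depend on the line. Writing $w$ for $B_w$,
there are bimodule isomorphisms over $\ZZ$ \cite{Soe,Kra}
\begin{equation}\label{eq:soergel}
\begin{gathered}
 b_ib_i\cong b_i\oplus q^2b_i,\qquad b_ib_j\cong b_jb_i\quad(|i-j|>1),\\
 b_ib_{i+1}b_i\oplus q^2b_{i+1}\cong b_{i+1}b_ib_{i+1}\oplus q^2b_i .
\end{gathered}
\end{equation}

For a commutative ring $\Bbbk$ with an invertible element $t$, the
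\emph{twisted closure} of $w$ is
\[
 T(w)=(\Bbbk\otimes B_w)\big/\big(y_1-t^{k-1}x_1,\ x_2-ty_2,\ \dots,\ x_k-ty_k\big).
\]
It is functorial in the bimodule $B_w$. For $i\geq2$, both $T(wb_i)$ and
$T(b_iw)$ are the quotient of $\Bbbk\otimes B_w$ obtained by replacing the
$i$-th and $(i+1)$-st of these relations with
\[
 x_i+x_{i+1}=t(y_i+y_{i+1}),\qquad x_ix_{i+1}=t^2y_iy_{i+1}.
\]
We call the resulting isomorphism a \emph{rotation}. It preserves $x_1$ and
$x_1\cdots x_k$.

Over $\FF$, the space $T(w)/(x_1)$ is finite dimensional. Indeed, there
$x_i=ty_i$ for all $i$, so the elementary symmetric polynomials satisfy
$e_j(x)=t^je_j(y)=t^je_j(x)$ and vanish.

\subsection{Annular reduction}

\begin{lemma}\label{lem:words}
Allow the following moves on sequences in $\{1,\dots,k-1\}$: the braid
relations, and carrying an entry $i\geq2$ from one end to the other. Then every
sequence can be turned into one that has two equal adjacent entries or is
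strictly increasing.
\end{lemma}

\begin{proof}
Suppose that no moves produce two equal adjacent entries. By Tits' solution of
the word problem in the symmetric group, every sequence we meet is a reduced
word, and a subword can be replaced by any reduced word for the same
permutation. Suppose we have reached $vu$, where $v$ is increasing with entries
$<m$ and $u$ has entries $\geq m$. Initially $m=1$. The permutation $u$ has a
reduced word in which $m$ occurs at most once. If $m$ does not occur, pass to
$m+1$. Otherwise $u=u'mu''$, where $u'$ and $u''$ have entries $>m$. Commute
$u'$ past $v$ and carry it to the other end. This gives $(vm)(u''u')$, and we
pass to $m+1$.
\end{proof}

Call a planar word \emph{increasing} if its indices strictly increase. Such a
word either omits an index or is the \emph{Coxeter word} $b_1b_2\cdots b_{k-1}$.
A \emph{pointed trace} is a function $\varphi$ from planar words to $\ZZ((q))$
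that satisfies the linear relations given by \eqref{eq:soergel}, applied inside
any word, and $\varphi(wb_i)=\varphi(b_iw)$ for $i\geq2$. By
Lemma~\ref{lem:words} and induction on length, \emph{a pointed trace is
determined by its values on increasing words}. We call it \emph{normalized} if
it is $1$ on the Coxeter word and $0$ on the other increasing words.

\begin{definition}
Let $\Bbbk$ be a field and $t\in\Bbbk^\times$. A \emph{state family} assigns to
each planar word $w$ a graded quotient $S(w)$ of $T(w)/(x_1)$, such that
\begin{enumerate}
\item all homogeneous bimodule maps $B_w\to B_{w'}$ descend to $S$, and so do
rotations and their inverses;
\item $S(w)$ is $\Bbbk$, in degree $0$, for the Coxeter word, and is zero for
the other increasing words.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:unique}
The graded dimension of a state family is the normalized pointed trace. For
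given $\Bbbk$ and $t$ there is at most one state family.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:soergel}. If two state families have
kernels $J$ and $J'$, then $J+J'$ defines a third. All three have the same
graded dimension, so $J=J+J'=J'$.
\end{proof}

\section{Combinatorial link homologies}\label{sec:comb}

\subsection{The cube construction}

Let $\beta$ be a braid word with $n$ crossings. A \emph{resolution} of $\beta$
replaces each letter $\sigma_i^{\pm1}$ with $b_i$ or $1_i$. Two bimodule maps,
both linear over the edge variables, change a resolution at one crossing. The
\emph{unzip} $b_i\to1_i$ sends $1$ to $1$. The \emph{zip} $1_i\to b_i$ sends $1$
to the upper output of the crossing minus its lower input.

Let $S$ be a functor on the bimodules $B_w$. The complex $S(\beta)$ is the sum
of the $S(w)$ over all resolutions $w$. Its differential is the sum of the
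unzips at positive crossings and the zips at negative crossings, with signs
that make all squares anticommute. Any two choices of such signs give
isomorphic complexes. We shift the summands so that the differential has
bidegree $(1,0)$ and the unit of the fully singular resolution has bidegree
\begin{equation}\label{eq:shift}
 (0,\ k-1-n).
\end{equation}
For the two theories below, this is the normalization of \cite{BPRW}.

\subsection{\texorpdfstring{$\gl_0$}{gl(0)} homology}

We recall the definition from \cite{RW}, with coefficients as in
\cite[Sections 3.3--3.4]{BPRW}. Let $w$ be planar, with $m$ singular crossings.
Let $\epsilon$ choose at each of them whether the two strands go straight or
cross. Sending each edge to the variable $x_i$ at which its strand starts gives
a homomorphism $\ev_\epsilon\colon B_w\to P$. Put
$Q_\epsilon=\prod\ev_\epsilon(y'-y'')$, where the product runs over the
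singular crossings and $y',y''$ are the lower and upper outputs. Call
$\epsilon$ \emph{closed} if $\ev_\epsilon(y_i)=x_i$ for all $i$. For $f\in B_w$
set
\begin{equation}\label{eq:eval}
 \langle f\rangle=\sum_{\pi\in\mathfrak S_k}\pi\Big(\sum_{\epsilon\text{ closed}}
 \frac{\ev_\epsilon(f)}{Q_\epsilon}\Big).
\end{equation}
This is a sum over the colorings of the closure of $w$. It is a symmetric
polynomial with integer coefficients \cite[Section 3]{RW}, of degree
$\deg f-2m$.

Let $S_1(w)$ be the quotient of $B_w$ by those $f$ for which
$\langle fg\rangle$ has zero constant term for all $g$. Let $S_0(w)$ be the
image of multiplication by $x_1^{k-1}$ on $\KK\otimes S_1(w)$. We regard it as a
graded quotient of $\KK\otimes B_w$, through $f\mapsto x_1^{k-1}f$. Then
$H^{\gl_0}(K;\KK)$ is the homology of $S_0(\beta)$.

\begin{proposition}\label{prop:gl0}
$S_0$ is a state family over $\KK$ with $t=1$.
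\end{proposition}

\begin{proof}
In $S_1(w)$ we have $x_i=y_i$. A symmetric polynomial $e(x)$ satisfies
$\langle ef\rangle=e\langle f\rangle$, so it vanishes in $S_1(w)$ if it is
homogeneous of positive degree. Hence $x_1^k=0$ in $S_1(w)$, and $S_0(w)$ is a
quotient of $T(w)/(x_1)$. Rotations descend because \eqref{eq:eval} depends
only on the closure of $w$.

Consider the sum $\tau(f)=\sum_\epsilon\ev_\epsilon(f)/Q_\epsilon$ over
\emph{all} $\epsilon$. It is a composite of divided differences, one for each
crossing, so $\tau(fg)$ is a perfect $P$-bilinear pairing on $B_w$. A bimodule
map $\phi\colon B_w\to B_{w'}$ therefore has an adjoint $\phi^*$. Choose a
polynomial $\eta$ in $y_1,\dots,y_k$, over the fraction field of $P$, that is
$1$ at $y=x$ and $0$ at the other permutations of $x$. The inner sum in
\eqref{eq:eval} is $\tau(\eta f)$, and $\phi$ commutes with $\eta$. Thus
$\langle\phi(f)g\rangle=\langle f\phi^*(g)\rangle$, and $\phi$ descends to $S_1$
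and $S_0$.

Suppose $w$ omits the index $j$. Its closure splits into webs on $j$ and $k-j$
strands, and $\langle f'f''\rangle$ is the sum of the products
$\langle f'\rangle\langle f''\rangle$ over the ways to divide the variables
between them. The first paragraph, applied to the first web, shows that
$x_1^j=0$ in $S_1(w)$. So $S_0(w)=0$.

For the Coxeter word, $S_1(w)$ vanishes above degree $2(k-1)$, so $S_0(w)$ is
spanned by the unit. Only the straight $\epsilon$ is closed. By partial
fractions and induction, the sum of $\prod_{j<k}(x_j-x_{j+1})^{-1}$ over the
permutations of $x_2,\dots,x_k$ is $\prod_{j>1}(x_1-x_j)^{-1}$. Hence
\[
 \langle x_1^{k-1}\rangle=\sum_i\frac{x_i^{k-1}}{\prod_{j\neq i}(x_i-x_j)}=1,
\]
and the unit of $S_0(w)$ is nonzero.
\end{proof}

\subsection{The spectral sequence from the triply graded homology}

In this subsection $\KK$ has characteristic zero. Let $K_h(w)$ be the Koszul
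complex over $(\KK\otimes B_w/(x_1))[h]$ with exterior generators
$\xi_2,\dots,\xi_k$ and differential $\xi_i\mapsto x_i-y_i+h$. Write this
differential as $d_++hd_0$. The homology $\HH(w)$ at $h=0$ is the reduced
Hochschild homology, and $\HHH(K;\KK)$ is the homology of the cube complex
$\HH(\beta)$; see \cite{Kho} and \cite[Section 3.2]{BPRW}. The Hochschild degree
counts the $\xi_i$ and determines the $a$-grading. In the remaining bigrading,
$\xi_i$ has bidegree $(-1,0)$.

The map $d_0$ induces a differential on $\HH(w)$. It is the Bockstein of
$K_h(w)$ with respect to $h$, so it is preserved by quasi-isomorphisms of free
$\KK[h]$-complexes.

\begin{proposition}[cf.\ \cite{RW}]\label{prop:d0}
The homology of $(\HH(w),d_0)$ lies in Hochschild degree $0$, where it equals
$S_0(w)$ as a quotient of $\KK\otimes B_w$.
\end{proposition}

\begin{proof}
In this proof give $\xi_i$ and $h$ degree $2$. Let $i\geq2$. The relations of
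$b_i$ form a regular sequence, so we may eliminate the outer edges of this
letter in $K_h(wb_i)$ and $K_h(b_iw)$. Each becomes quasi-isomorphic to the
Koszul complex over $(\KK\otimes B_w/(x_1))[h]$ on the elements $x_j-y_j+h$ for
$j\neq1,i,i+1$, the element $\lambda=x_i+x_{i+1}-y_i-y_{i+1}+2h$, and one
quadric. The quadrics are, respectively,
\[
 (x_i+h)(x_{i+1}+h)-y_iy_{i+1}\qquad\text{and}\qquad x_ix_{i+1}-(y_i-h)(y_{i+1}-h).
\]
They differ by $h\lambda$, so $K_h(wb_i)\simeq K_h(b_iw)$, and this induces the
rotation on $\HH_0(w)=T(w)/(x_1)$ at $t=1$. Hence, in each Hochschild degree,
the graded dimension of the $d_0$-homology is a pointed trace.

If $w$ omits the index $j$, then $\omega=\xi_{j+1}+\dots+\xi_k$ satisfies
$d_+\omega=0$ and $d_0\omega=k-j\neq0$. Multiplication by $\omega/(k-j)$
contracts $(\HH(w),d_0)$.

In the Coxeter word, let $b_j$ have inputs $u_j,x_{j+1}$ and outputs
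$y_j,u_{j+1}$, where $u_1=x_1=0$ and $u_k=y_k$. Then $K_h(w)$ is
quasi-isomorphic to the Koszul complex on all local and closing relations.
Eliminating the linear ones leaves the ring $\KK[x_2,\dots,x_k,h]$, in which
$u_j-y_j=(k-j)h$. The quadric at $b_j$ becomes
\[
 (u_j-y_j)(u_j-u_{j+1})=(k-j)\,h\,(u_j-u_{j+1}),
\]
and $u_j-u_{j+1}\equiv x_j-x_{j+1}$ modulo $h$. So $(\HH(w),d_0)$ is the Koszul
complex on the regular sequence $(k-j)(x_j-x_{j+1})$, and its homology is $\KK$
in degree $0$.

Thus the pointed traces in positive Hochschild degree vanish, and in degree $0$
we have a state family. It equals $S_0$ by Lemma~\ref{lem:unique} and
Proposition~\ref{prop:gl0}.
\end{proof}

\section{Heegaard Floer homology}\label{sec:hf}

\subsection{Grid diagrams}\label{sec:grids}

We follow \cite{MOST}. A grid of size $N$ is a torus cut into squares by $N$
horizontal and $N$ vertical circles. A \emph{state} is a set of $N$ vertices,
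one on each circle. A rectangle \emph{from $\bx$ to $\by$} has its lower left
and upper right corners in $\bx$ and its other corners in $\by$, and the two
states agree elsewhere. It is \emph{empty} if no point of $\bx$ lies in its
interior.

We use the signs of Gallais \cite{Gal}. View states as permutations, and lift
each to the spin double cover of $\mathfrak S_N$. This cover is generated by
lifts $\tau_{ij}=-\tau_{ji}$ of the transpositions. If $r$ has its left and
right sides on the $i$-th and $j$-th vertical circles, its sign is defined by
$\tilde\bx\tau_{ij}=\operatorname{sign}(r)\tilde\by$. This is a sign assignment
in the sense of \cite{MOST}, and other lifts only change the signs of the
generators. Give each square a weight in a commutative ring, let the weight of
a set of squares be the product, and let $D$ count empty rectangles with signs
and weights. The axioms of a sign assignment say that
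\begin{equation}\label{eq:D2}
 D^2=\sum_{\text{rows}}\operatorname{weight}-\sum_{\text{columns}}\operatorname{weight}.
\end{equation}

A grid diagram has markings $\XX$ and $\OO$, one of each kind in every row and
column. Its link runs from $O$ to $X$ along rows and from $X$ to $O$ along
columns, with columns passing over rows. The \emph{grid complex} has weight
$U_O$, a variable, at each $O$, weight $0$ at each $X$, and weight $1$
elsewhere.

In a fundamental domain, let $\cI(F,F')$ count the pairs in $F\times F'$ whose
first point is strictly below and to the left of the second. Extend it
bilinearly, put $M_\XX(\bx)=\cI(\bx-\XX,\bx-\XX)+1$, and define $M_\OO$
likewise. The state of lower left corners of the $X$'s has $M_\XX=1-N$. For an
empty rectangle $r$ from $\bx$ to $\by$,
\begin{equation}\label{eq:maslov}
 M_\XX(\bx)-M_\XX(\by)=1-2\,\#(\XX\cap r),
\end{equation}
and similarly for $\OO$.

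\begin{theorem}[\cite{MOS,MOST,Sar}]\label{thm:grid}
Let a grid diagram of size $N$ present an $\ell$-component link $L$. Grade its
complex over $\KK$ by $\hdeg=1-N-M_\XX$ and $\qdeg=M_\XX-M_\OO+N-\ell$, with
each $U_O$ in bidegree $(0,2)$.
\begin{enumerate}
\item If all variables are set to zero, the homology has Poincar\'e polynomial
\[(1+s^{-1}q^2)^{N-\ell}P_L(s,q),\]
where $s$ records $\hdeg$. Here $P_L$ depends only on $L$ and $\KK$, and equals
$1$ for the unknot.
\item If $L$ is a knot and one variable is set to zero, the homology is
$\HFK(L;\KK)$, graded by $(2A-M,-2A)$.
\end{enumerate}
\end{theorem}

\subsection{The complex of a word}

We draw a word with $n$ letters on a rectangle whose left and right sides are
glued. The strands run to the right, the $i$-th near height $i$. The picture
consists of horizontal segments, each in its own row, and vertical
\emph{steps} from an $X$ to an $O$, each in its own column. Every strand begins
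with two short steps. Let $X_i$ be the $X$ of the first step of strand $i$.

For the $p$-th letter, of index $i$, strands $i$ and $i+1$ step to the lower
and upper of two adjacent rows near height $i+\frac12$. They leave through two
adjacent columns, one leading down to height near $i$ and one leading up to
height near $i+1$. These rows and columns meet in a $2\times2$ \emph{block}
with centre $c_p$. The block has \emph{type $-$} if its left column leads up,
and \emph{type $+$} otherwise. The grid has size $N=2k+4n$.

\begin{figure}[ht]
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\blockpic{2}{3}{3.5}{-.5}&\blockpic{3}{2}{-.5}{3.5}&
\blockpic{2}{3}{-.5}{3.5}&\blockpic{3}{2}{3.5}{-.5}\\
$\sigma_i^{-1}$&$1_i$&$1_i$&$\sigma_i$\\
type $-$, $\mD$&type $-$, $\mA$&type $+$, $\mD$&type $+$, $\mA$
\end{tabular}
\caption{Blocks with the $X$'s on the diagonal ($\mD$) or antidiagonal ($\mA$).}
\label{fig:blocks}
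\end{figure}

Placing two $X$'s in each block as in Figure~\ref{fig:blocks} gives a grid
diagram for the closure of any nonsingular word. The $k$ rows that wrap around
cause no change of link type, since rows pass under everything.

To treat all letters at once, let $R=\KK[t^{\pm1}][U_O:O\in\OO]$ and use the
following weights. Each $O$ has weight $U_O$. Each $X$ outside the blocks has
weight $0$. All four squares of the $p$-th block have weight $z_p$, a new
variable. The squares where the column of $X_1$ meets the rows of
$X_2,\dots,X_k$ have weight $t$. All other weights are $1$. Let $\mathcal M$ be
the free $R[z_1,\dots,z_n]$-module on the states. By \eqref{eq:D2},
\[
 D^2=\sum_p\lambda_pz_p^2,
\]
where $\lambda_p$ is the sum of the two variables in the rows of the block
minus the sum of the two in its columns.

We cancel this curvature one block at a time, dropping the index $p$. Let
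$\mZ^\pm$ be the $R[z]$-module with $R$-basis $1,z,z^2,\theta$, where
$z^3=z\theta=0$ and only $\theta$ is odd. Define an $R[z]$-linear map
$\varepsilon$ by $\varepsilon(z)=\varepsilon(z^2)=0$ and
\[
 \mZ^-\colon\ 1\mapsto\theta,\quad\theta\mapsto-\lambda z^2,\qquad\qquad
 \mZ^+\colon\ 1\mapsto\lambda\theta,\quad\theta\mapsto-z^2.
\]
Then $\varepsilon^2=-\lambda z^2$. Both modules have the submodule
$\mD=\langle z,z^2\rangle$ and the quotient $\mA$ with basis $1,z$. Let $\mS$
be the complex $R\xrightarrow{\lambda}R$ with $z$ acting by zero. There are
exact sequences
\begin{equation}\label{eq:ses}
 0\to\mS\to\mZ^-\to\mA\to0,\qquad 0\to\mD\to\mZ^+\to\mS\to0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:contract}
 \mD\hookrightarrow\mZ^-\text{ has contractible cokernel, and }
 \mZ^+\twoheadrightarrow\mA\text{ has contractible kernel.}
\end{equation}

Choose one of these modules at each block, and tensor $\mathcal M$ with all of
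them over the variables $z_p$. The parity of a state is that of its
permutation. With the usual sign rule, $\partial=D+\sum_p\varepsilon_p$ squares
to zero.

A rectangle covers an odd number of squares of a block exactly when $c_p$ is
one of its corners. It then covers one square, which is diagonal if the
rectangle removes $c_p$ from the state and antidiagonal if it adds $c_p$. So
there is a direct summand spanned by the elements
$\bx\otimes v_1\otimes\dots\otimes v_n$ in which $v_p$ is the basis vector $z$
exactly when $c_p\notin\bx$. \emph{We always pass to this summand.} The
module $\mD$ then permits exactly the rectangles that avoid the diagonal
squares of the block, and $\mA$ those that avoid the antidiagonal ones. The
module $\mS$ permits only states that contain $c_p$ and rectangles that miss
the block.

For a word $w$, let $C(w)$ be the complex obtained by using $\mS$ for each
letter $b_i$ and Figure~\ref{fig:blocks} for the other letters. It depends on
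the drawing, and our statements apply to every drawing. For nonsingular $w$ it
is the grid complex, twisted by $t$.

To grade these complexes, let $\overline M$ be the average of $M_\XX$ over the
$2^n$ placements of $X$'s in the blocks. Give a state the bidegree
$(-\overline M,\overline M-M_\OO)$, and give $U_O$ and $z_p$ the bidegrees
$(0,2)$ and $(1,-1)$. By \eqref{eq:maslov}, $D$ has bidegree $(1,0)$. We grade
$\theta$ so that $\varepsilon$ does too. Again by \eqref{eq:maslov}, moving the
$X$'s of a block from the diagonal to the antidiagonal adds to $M_\XX(\bx)$ a
constant, plus $2$ if $c_p\in\bx$. The powers of $z_p$ compensate for this. So
for nonsingular $w$ we recover the grading of Theorem~\ref{thm:grid}, up to a
shift.

At a letter $b_i$, the type of the block does not matter. Changing it exchanges
the columns of two $O$'s. On states containing $c_p$, this leaves the
differential unchanged and changes $M_\OO$ by a constant.

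\subsection{Skein exact triangles}

Let $v=(v_1,\dots,v_n)$ with $v_p\in\{z,z^2,\theta\}$. Put the $X$'s on the
antidiagonal where $v_p=z$ and on the diagonal elsewhere. Let $\bx_0(v)$ be the
state of lower left corners of all the $X$'s, tensored with $v$.

\begin{lemma}\label{lem:x0}
Suppose each block carries $\mZ^+$ or $\mZ^-$. Then
$\partial\bx_0(v)=\sum_p\pm\mu_p\,\bx_0(v^p)$, where $v^p$ has $z^2$ in place of
$v_p$. Here $\mu_p=0$ if $v_p=z^2$. If $v_p=\theta$, then $\mu_p=1$ for $\mZ^+$
and $\mu_p=\lambda_p$ for $\mZ^-$. If $v_p=z$, then $\mu_p$ is the variable in
the left column of the block minus the variable in its lower row.
\end{lemma}

\begin{proof}
The terms with $v_p=\theta$ come from $\varepsilon_p$. A rectangle leaving the
state has an $X$ as its lower left square. It contributes only if this $X$ lies
in a block with $v_p=z$ and the rectangle covers no other square of that block.
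There are two such rectangles for each of these blocks: its left column and its
lower row, each with the lower left square of the block removed. Both end at
the state of $\bx_0(v^p)$. Their signs are opposite because
$\tau_{ij}=-\tau_{ji}$.
\end{proof}

The \emph{canonical generator} $\bx_0\in C(w)$ is $\bx_0(v)$, where $v_p$ is
$z$ for $\mA$, is $z^2$ for $\mD$, and is the basis vector of higher
homological degree for $\mS$. It is a cycle by Lemma~\ref{lem:x0}. \emph{We
shift $C(w)$ so that $\bx_0$ has bidegree $(0,0)$.} The next lemma, a form of
the grading formula in \cite{OST}, determines this shift.

\begin{lemma}\label{lem:degree}
If $w$ is nonsingular and its closure has $\ell$ components, then $\bx_0$ has
bidegree $(0,k+\wri-\ell)$ in the grading of Theorem~\ref{thm:grid}.
\end{lemma}

\begin{proof}
Since $M_\XX(\bx_0)=1-N$, we must show that $M_\OO(\bx_0)=1-k-\wri$. Let $u$ be
the number of upward steps. Exactly $k$ rows have their $O$ to the right of
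their $X$. Moving each $X$ to its lower left corner therefore gives
\[
 M_\OO(\bx_0)=\cI(\XX-\OO,\XX-\OO)-u-k+1 .
\]
Consider a step from height $a$ to height $b$. Let $\nu(c)$ and $\nu_0(c)$
count the strands strictly below height $c$, just before this step and at the
left side of the picture respectively. The pairs whose second point lies in the
column of the step contribute $\nu(b)-\nu(a)-\nu_0(b)+\nu_0(a)$ to
$\cI(\XX-\OO,\XX-\OO)$. The terms with $\nu_0$ cancel in the sum over all
steps, as each row has one $X$ and one $O$. For an upward step, $\nu(b)-\nu(a)$
is one plus the number of strands crossed, and these crossings are negative.
For a downward step it is minus the number of strands crossed, and these
crossings are positive. The total is $u-\wri$.
\end{proof}

Let $\tH(w)$ be the homology of $C(w)$ with $t=1$ and all $U_O=0$. For
nonsingular $w$ with closure $L$, its Poincar\'e polynomial is
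\begin{equation}\label{eq:poincare}
 q^{\ell-k-\wri}(1+s^{-1}q^2)^{N-\ell}P_L(s,q).
\end{equation}

\begin{lemma}\label{lem:skein}
For words that differ in one letter, which alone is shown, there are exact
sequences
\begin{align}
 \cdots\to q^2\tH^j(1_i)\to\tH^j(b_i)\to\tH^j(\sigma_i^{-1})\to q^2\tH^{j+1}(1_i)\to\cdots,
 \label{eq:minus}\\
 \cdots\to q^2\tH^j(\sigma_i)\to\tH^j(b_i)\to\tH^j(1_i)\to q^2\tH^{j+1}(\sigma_i)\to\cdots.
 \label{eq:plus}
\end{align}
\end{lemma}

\begin{proof}
Put $\mZ^-$ at the block, whatever its type. By \eqref{eq:contract} we obtain a
complex equivalent to the one with $\mD$. By \eqref{eq:ses} it has a subcomplex
with $\mS$ and a quotient with $\mA$. The canonical generators for $\mS$ and
$\mD$ are the same element. By Lemma~\ref{lem:x0}, the one for $\mA$ has
bidegree $(-1,2)$ relative to it. The long exact sequence is \eqref{eq:minus}
for type $-$ and \eqref{eq:plus} for type $+$.
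\end{proof}

\subsection{Computation for planar singular links}

Let $\chi(w)$ be the graded Euler characteristic of $\tH(w)$ divided by
$(1-q^2)^{N-1}$. Lemma~\ref{lem:skein} gives
\begin{equation}\label{eq:chi}
 \chi(b_i)=\chi(\sigma_i^{-1})+q^2\chi(1_i)=q^2\chi(\sigma_i)+\chi(1_i).
\end{equation}

\begin{proposition}\label{prop:bounds}\
\begin{enumerate}
\item If $w$ contains no letter $\sigma_i$, then $\tH^j(w)=0$ for $j>0$.
\item If $w$ contains no letter $\sigma_i^{-1}$, then $\tH^j(w)=0$ for $j<1-N$.
\item On planar words, $\chi$ is the normalized pointed trace.
\end{enumerate}
\end{proposition}

\begin{proof}
For nonsingular words, \eqref{eq:poincare} shows that each of the two vanishing
statements depends only on the closure.

\emph{Unlinks.} We show by induction on $\ell$ that the $\ell$-component unlink
satisfies both vanishing statements, and that $\chi=0$ if $\ell\geq2$. The case
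$\ell=1$ is \eqref{eq:poincare}. For $\ell\geq2$, take the word $1_1$ on $\ell$
strands. Both $\sigma_1$ and $\sigma_1^{-1}$ close up to the unlink with
$\ell-1$ components. So the maps
\[
 q^2\tH^j(1_1)\to\tH^j(b_1)\to\tH^j(1_1)
\]
from \eqref{eq:minus} and \eqref{eq:plus} are both surjective for $j>0$, and
both injective for $j<1-N$. By \eqref{eq:poincare}, the outer spaces are finite
dimensional and differ only by the shift $q^2$. Hence they vanish for these
$j$. Also $\chi(\sigma_1^{-1})=q^2\chi(\sigma_1)$ by \eqref{eq:poincare}, so
\eqref{eq:chi} gives $\chi(1_1)=0$.

\emph{Negative and positive braids.} Induct on the number of crossings. The
moves of Lemma~\ref{lem:words} preserve the closure, and an increasing braid
word closes up to an unlink. So we may assume that $w$ contains
$\sigma_i^{-1}\sigma_i^{-1}$ in case (1), or $\sigma_i\sigma_i$ in case (2). We
vary the second of these two letters. Smoothing it or changing its sign gives
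the closure of a shorter braid of the same kind. In case (1), the bound passes
from $\sigma_i$ and $1_i$ to $b_i$ by \eqref{eq:plus}, and then to
$\sigma_i^{-1}$ by \eqref{eq:minus}. In case (2), it passes from
$\sigma_i^{-1}$ and $1_i$ to $b_i$ by \eqref{eq:minus}, and then to $\sigma_i$
by \eqref{eq:plus}.

\emph{Singular words.} Induct on the number of letters $b_i$, using
\eqref{eq:minus} for (1) and \eqref{eq:plus} for (2).

\emph{The Euler characteristic.} By \eqref{eq:poincare}, $\chi$ is a class
function on the braid group. By \eqref{eq:chi}, it factors through the Hecke
algebra defined by $(\sigma_i^{-1}-1)(\sigma_i^{-1}+q^2)=0$, and its value on a
planar word is found by substituting $b_i=\sigma_i^{-1}+q^2$. These elements
satisfy the relations given by \eqref{eq:soergel}, so $\chi$ is a pointed
trace. An increasing word expands into unlinks. All of them have $\chi=0$
except $\sigma_1^{-1}\cdots\sigma_{k-1}^{-1}$, which has $\chi=1$ by
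\eqref{eq:poincare}.
\end{proof}

Now let $w$ be planar. At each letter $b_i$, erase the two circles through
$c_p$ and mark the resulting square with an $X$. Put the $X$'s in the other
blocks as in Figure~\ref{fig:blocks}, and give the unmarked squares of those
blocks weight $1$. We obtain a smaller grid $G'$ with one $X$ in each row and
column. Its states form a coset of a smaller symmetric group, so the inherited
signs agree with those of Section~\ref{sec:grids} for $G'$. Let $C'$ count the
empty rectangles of $G'$ that avoid the $X$'s. Then $C(w)$ is the tensor
product of $C'$ with the Koszul complex on the $\lambda_p$ of the singular
letters.

Let $H_X$ count the empty rectangles of $G'$ that contain a given $X$ and no
other. Give each $X$ a formal variable as its weight and take the linear terms
in \eqref{eq:D2}. This gives
\begin{equation}\label{eq:homotopy}
 \partial H_X+H_X\partial=\operatorname{weight}(\text{row of }X)-\operatorname{weight}(\text{column of }X),
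\end{equation}
where $X$ itself is omitted from both weights.

Send each $U_O$ to the edge that contains $O$, with $x_i$ starting at $X_i$ and
$y_i$ ending there. The right side of \eqref{eq:homotopy} is then
$y_1-t^{k-1}x_1$ at $X_1$, and $ty_i-x_i$ at the other $X_i$. At a singular
crossing it is the quadratic relation. At any other $X$ it identifies two
variables on the same edge. So these elements, together with the $\lambda_p$ of
the singular letters, generate the kernel of $R\to T(w)$. All of them act
null-homotopically on $C(w)$.

From now on we extend scalars from $\KK[t^{\pm1}]$ to $\FF$. We also write
$x_1$ for the variable in the column of $X_1$, and put
$\overline C(w)=C(w)/x_1C(w)$.

\begin{proposition}\label{prop:concentrated}
For planar $w$, the homologies of $C(w)$ and $\overline C(w)$ lie in
homological degree $0$. The module $H^0(C(w))$ is free over $\FF[x_1]$, of
graded rank $\chi(w)$.
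\end{proposition}

\begin{proof}
The homology of $\overline C(w)$ is a finitely generated module over
$T(w)/(x_1)$, so it is finite dimensional. Suppose it is nonzero, with lowest
degree $a$ and highest degree $b$. Every variable acts nilpotently on it. By
the long exact sequence, setting a variable to zero therefore gives finite
dimensional homology with extreme degrees exactly $a-1$ and $b$. After doing
this for all $N-1$ remaining variables, the extreme degrees are $a-(N-1)$ and
$b$.

In each degree, the homology of this last complex over $\FF$ has dimension at
most that of its specialization at $t=1$, which is $\tH(w)$. Both bounds of
Proposition~\ref{prop:bounds} apply to $w$. They give $b\leq0$ and
$a-(N-1)\geq1-N$, so $a=b=0$.

The long exact sequence for $x_1$ now shows that $x_1$ is surjective on
$H^j(C(w))$ for $j\neq0$. These groups are bounded below in $\qdeg$, so they
vanish. The same sequence shows that $x_1$ is injective on $H^0(C(w))$, with
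cokernel $H^0(\overline C(w))$. The graded dimension of this cokernel is the
Euler characteristic of $\overline C(w)$, which is $\chi(w)$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The Gilmore complex}

\begin{definition}
For a planar word $w$, let $\cA(w)$ be the image of $T(w)$, taken over $\FF$,
in the localization $T(w)[(x_1\cdots x_k)^{-1}]$. Put $\bA(w)=\cA(w)/(x_1)$.
\end{definition}

Every edge variable divides $x_1\cdots x_k$, so none is a zero divisor in
$\cA(w)$. In particular, $\cA(w)$ is free over $\FF[x_1]$.

\begin{lemma}\label{lem:A}
$\bA$ is a state family over $\FF$.
\end{lemma}

\begin{proof}
Bimodule maps and rotations commute with $x_1$ and $x_1\cdots x_k$, so they
descend. If $w$ omits the index $j$, then
\[
 y_{j+1}\cdots y_k=x_{j+1}\cdots x_k=t^{k-j}y_{j+1}\cdots y_k,
\]
and the localization is zero.

In the Coxeter word, let $b_j$ have inputs $u_j,x_{j+1}$ and outputs
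$y_j,u_{j+1}$, where $u_1=x_1$ and $u_k=y_k$. In the localization, the
relations $u_jx_{j+1}=y_ju_{j+1}$ give $u_j=t^{j-k}y_j$. The linear relation at
$b_j$ then reads $(t^{j-k}-1)(y_j-ty_{j+1})=0$. Hence $u_j=x_1$ and
$x_{j+1}=y_j=t^{k-j}x_1$ for $j<k$, and $y_k=x_1$. These values satisfy all the
relations, so $\cA(w)=\FF[x_1]$.
\end{proof}

\subsection{The identification with knot Floer homology}

\begin{lemma}\label{lem:cocycle}
For planar $w$, there is an $R$-linear map $\Lambda\colon C(w)\to T(w)$ that
vanishes on boundaries and sends $\bx_0$ to a monomial in $t$ and the edge
variables, up to sign.
\end{lemma}

\begin{proof}
Projecting the Koszul factor onto its generator of degree $0$ gives a chain map
$C(w)\to C'\otimes_RT(w)$. On the target, each $H_X$ anticommutes with
$\partial$ by \eqref{eq:homotopy}. Let $m$ be the size of $G'$. Cut the torus
so that the top right square contains an $X$, and let $X^j$ be the $X$ in the
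$j$-th row. Let $\bx_1$ be the state of upper left corners of the $X$'s. Every
rectangle ending at $\bx_1$ contains an $X$, so $\bx_1$ does not occur in any
boundary. Define $\Lambda$ by projecting, applying
$H_{X^{m-1}},\dots,H_{X^1}$ in this order, and taking the coefficient of
$\bx_1$. It vanishes on boundaries.

For $j<m$, let $\rho_j$ be the part of the $j$-th row that starts with $X^j$
and stops just before the last column. Then $\rho_{m-1},\dots,\rho_1$ is a
sequence of empty rectangles from $\bx_0$ to $\bx_1$, and it contributes a
signed monomial to $\Lambda(\bx_0)$. We show that any contributing sequence
$r_{m-1},\dots,r_1$ is this one.

The chain $\sum r_j-\sum\rho_j$ is a combination of rows and columns with
multiplicity zero at each $X$. So for some integers $a_j$, it has multiplicity
$a_j-a_i$ in the square that lies in the row of $X^j$ and the column of $X^i$.
The $\rho_j$ miss the top row and the last column, whence $a_m-a_i\geq0$ and
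$a_j-a_m\geq0$ for all $i,j$. Thus $\sum r_j=\sum\rho_j$.

If $r_i=\rho_i$ for all $i>j$, then $r_j$ lies in $\rho_1\cup\dots\cup\rho_j$
and contains $X^j$. So $X^j$ is its upper left square. A rectangle leaving a
given state is determined by the circles that contain its left and top sides.
Hence $r_j=\rho_j$.
\end{proof}

\begin{theorem}\label{thm:vertex}
For planar $w$, there is an $R$-linear isomorphism $H(C(w))\cong\cA(w)$ that
sends $[\bx_0]$ to $1$. Consequently $H(\overline C(w))\cong\bA(w)$.
\end{theorem}

\begin{proof}
If $f[\bx_0]=0$, then $f\Lambda(\bx_0)=0$ in $T(w)$, so $f$ vanishes in
$\cA(w)$. We thus have
\[
 H^0(C(w))\supseteq R\,[\bx_0]\twoheadrightarrow\cA(w).
\]
Both ends are free over $\FF[x_1]$, and the graded rank of each is the
normalized pointed trace. For the left end this is
Propositions~\ref{prop:bounds}(3) and~\ref{prop:concentrated}, and for the
right end it is Lemmas~\ref{lem:unique} and~\ref{lem:A}. So the inclusion and
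the surjection are isomorphisms. Proposition~\ref{prop:concentrated} gives the
rest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We first remove the twist from $\overline C(\beta)$. We may multiply the weight
of any marked square by a power of $t$: at an $O$ this rescales a variable, and
at an $X$ it has no effect. Going once along the knot, we can make the
exponents of $t$ add up to zero in every row and column. The last of these
conditions follows from the others, because rows and columns have the same
total. Two domains that join the same states differ by rows and columns. So the
exponent of a rectangle from $\bx$ to $\by$ now has the form $f(\bx)-f(\by)$,
and rescaling the states removes it. By Theorem~\ref{thm:grid} and
Lemma~\ref{lem:degree},
\[
 H(\overline C(\beta))\cong\HFK(K;\KK)\otimes\FF,
\]
provided we place $\bx_0\in\overline C(\beta)$ in bidegree $(0,k-1+\wri)$.

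Use the same grid, but put $\mZ^-$ at each negative crossing and $\mZ^+$ at
each positive one. Call the resulting complex $\mathcal T$. By
\eqref{eq:contract}, $\mathcal T/x_1\mathcal T$ is quasi-isomorphic to
$\overline C(\beta)$, and we grade it accordingly. The sequences \eqref{eq:ses}
filter $\mathcal T$ by the number of blocks at which the submodule is taken.
The associated graded complex is the sum of the shifted complexes $C(w)$ over
all resolutions $w$ of $\beta$.

By Lemma~\ref{lem:x0}, the canonical generators of the resolutions span a
subcomplex of $\mathcal T$. At a positive crossing the differential takes the
generator of $b_i$ to $\pm1$ times that of $1_i$. At a negative crossing it
takes the generator of $1_i$ to $\pm\mu_p$ times that of $b_i$. Such a block
has type $-$, so $\mu_p$ is the upper output minus the lower input. These are
the formulas for the unzip and the zip. Since $\partial^2=0$ and $R$ is a
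domain, the signs make all squares anticommute.

The generator of the fully singular resolution differs from that of $C(\beta)$
by having $\theta$ in place of $z$ at the positive crossings. By
Lemma~\ref{lem:x0}, its bidegree is $(0,k-1+\wri-2n_+)=(0,k-1-n)$, as in
\eqref{eq:shift}.

By Theorem~\ref{thm:vertex} and $R$-linearity, the first page of the spectral
sequence of $\mathcal T/x_1\mathcal T$ is therefore the bigraded complex
$\bA(\beta)$. On this page the homological degree equals the filtration degree
minus $n_-$. So there are no further differentials, and
$H(\bA(\beta))\cong H(\overline C(\beta))$.
\end{proof}

\subsection{The spectral sequence}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $E(w)$ be the image of $\KK[t^{\pm1}]\otimes B_w$ in the finite dimensional
space $\bA(w)$. It is finitely generated and torsion free, hence free, and
$E(w)\otimes\FF=\bA(w)$. Bimodule maps and rotations preserve these lattices.
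By Lemma~\ref{lem:A}, $E(w)$ is $\KK[t^{\pm1}]$ for the Coxeter word and zero
for the other increasing words. Hence $E(w)/(t-1)$ is a state family over $\KK$
with $t=1$. By Lemma~\ref{lem:unique} and Proposition~\ref{prop:gl0}, it equals
$S_0(w)$ as a quotient of $\KK\otimes B_w$. Therefore
\[
 E(\beta)/(t-1)=S_0(\beta),\qquad E(\beta)\otimes\FF=\bA(\beta).
\]

Over the principal ideal domain $\KK[t^{\pm1}]$, the complex $E(\beta)$ is a
sum of free modules of rank one and two-term complexes given by nonzero
scalars $f$. In the $(t\mapsto1)$ Bockstein spectral sequence, the summands of
the first kind survive. A summand of the second kind is absent if $f(1)\neq0$,
and is otherwise cancelled on the page given by the order of $f$ at $t=1$. So
the first page is $H^{\gl_0}(K;\KK)$, the sequence stabilizes, and its last
page has the bigraded dimension of $H(\bA(\beta))$. Now apply
Theorem~\ref{thm:A}.
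\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The cube differential and $d_0$ both have bidegree $(1,0)$, and with the usual
signs they make $\HH(\beta)$ a bounded double complex. By
Proposition~\ref{prop:d0}, its total homology is $H^{\gl_0}(K;\KK)$. Taking
homology for the cube differential first gives a spectral sequence from
$\HHH(K;\KK)$ to this total homology. Theorem~\ref{thm:B} provides the second
spectral sequence. Turning a page cannot increase the dimension in any
bidegree, which gives the inequality.
\end{proof}

\end{document}
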